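\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\br}{\mathbf r}
\newcommand{\inv}{^{-1}}
\newcommand{\type}[1]{^{[#1]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Parallelepipeds, polynomial lattices, and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra embedded every three dimensional parallelepiped structure in a homogeneous space of a $2$-step nilpotent group. We prove this in every dimension, on arbitrary sets, and in such a way that all translations extend. For compact structures of given ranks one connected nilmanifold serves for all of them, and its dimension is exactly the least possible. We also show that a structure whose base and fiber groups are divisible is itself homogeneous.
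\end{abstract}

\maketitle

\section{Introduction}

The norm $U_{k+1}$ of Gowers~\cite{G} and its ergodic counterpart~\cite{HK1} are averages over parallelepipeds of dimension $k+1$. For $k=2$, Host and Kra~\cite{HK2} found axioms that allow such a norm to be defined on a set. Homogeneous spaces of nilpotent groups, or \emph{nilstructures}, satisfy these axioms. They are not the only examples, but by \cite[Theorem~3]{HK2} every example can be embedded in a nilstructure with the same base. The proof enlarges the fiber group to a divisible group, and shows that this forces homogeneity. Higher dimensions were left open.

The structures of dimension $k+1$ are now known as \emph{$k$-step nilspaces}, after Antol\'in Camarena and Szegedy~\cite{ACS}. Those that are compact and have tori as fiber groups are nilmanifolds~\cite{ACS,GMV}. Candela, Gonz\'alez-S\'anchez and Szegedy represented compact nilspaces as double coset spaces~\cite{CGS1}. They recently proved that every compact $k$-step nilspace of finite rank embeds in a nilmanifold of degree $k$ \cite[Theorems~1.1 and~4.16]{CGS2}, and deduced the inverse conjecture of Jamneshan and Tao~\cite{JT}. This is the closest earlier result. Their nilmanifold is built from the given nilspace, by an induction that adds auxiliary coordinates at each step.

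We return to the setting of~\cite{HK2}, where there is neither a topology nor a finiteness assumption. In Theorem~\ref{th:embed} we show that \emph{every} $k$-step nilspace $X$ embeds in a nilstructure $G/\Gamma$ of degree $k$. The target depends only on the fiber groups of $X$, and each translation of $X$ is the restriction of an element of $G$. On passing to a subgroup of $G$, one can keep the base of $X$, and keep finiteness if $X$ is finite (Corollary~\ref{cor:base}).

The construction also says more in the compact case. All compact nilspaces whose fiber groups have ranks at most $r_1,\dots,r_k$ embed, with their translations, in one explicit nilmanifold. No connected nilmanifold of smaller dimension will do, even if it is allowed to depend on $X$ (Theorem~\ref{th:compact}). When all the $r_i$ equal $r$, this optimal dimension is asymptotic to $r^k/(k-1)!$.

The idea is to write $X$ as the image of an abelian group lying in a vector space $V$, and to replace each point of $X$ by its preimage. Each preimage is a polynomial deformation of a fixed subgroup of $V$. In suitable coordinates, these \emph{polynomial lattices} all lie in one orbit of a nilpotent group. Covers by abelian groups, and the polynomial description of their translations, come from~\cite{Sz,CGS1}. We do not use the results of~\cite{CGS2}.

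The criterion for homogeneity in~\cite{HK2} also has a version in all dimensions: if the base and all the fiber groups are divisible, then $X$ is a nilstructure (Theorem~\ref{th:divisible}). Two features of the case $k=2$ are lost when $k=3$. The translations cannot always be extended so as to form an action of their group (Example~\ref{ex:action}), and the assumption on the base cannot be dropped (Example~\ref{ex:base}).

In Section~\ref{sec:smaller} we ask what can be saved if the translations are not required to extend. For $k=3$ and $k=4$ the optimal dimension then has order $r^2$. In general it lies between constant multiples of $r^{\lfloor (k+1)/4\rfloor}$ and $r^{\lfloor (k+1)/2\rfloor}$. We do not determine this last exponent for $k\geq5$.

\subsection{Notation}
We write $X\type n$ for the set of maps $\{0,1\}^n\to X$. Vertices are partially ordered coordinatewise, and $|\epsilon|=\epsilon_1+\dots+\epsilon_n$. A \emph{face} of codimension $i$ is obtained by fixing $i$ coordinates. If $\alpha$ is a face and $g$ belongs to a group $G$, then $g\type\alpha\in G\type n$ equals $g$ on $\alpha$ and the identity elsewhere. Constants $c_k,C_k$ are positive, depend only on $k$, and may change from line to line.

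\section{Parallelepipeds in all dimensions}

The facts recalled without proof in this section can be found in~\cite{ACS} and in \cite[Chapters~2 and~3]{C}, unless another source is given.

\subsection{Definition and fiber groups}

\begin{definition}
A \emph{$k$-step nilspace} is a nonempty set $X$ with subsets of the $X\type n$, $n\geq0$, whose elements are called \emph{cubes}, such that:
\begin{enumerate}
\item A cube composed with a map $\{0,1\}^m\to\{0,1\}^n$ that extends to an affine map $\Z^m\to\Z^n$ is a cube.
\item All elements of $X\type 1$ are cubes.
\item Every \emph{corner}, that is, every map $\{0,1\}^n\setminus\{1\dots1\}\to X$ whose faces $\{\epsilon_j=0\}$ are cubes, extends to a cube. The extension is unique for $n=k+1$.
\end{enumerate}
A \emph{morphism} is a map taking cubes to cubes. An \emph{embedding} is an injective map $\iota$ such that $\iota\circ c$ is a cube if and only if $c$ is a cube.
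\end{definition}

The case $k=2$ corresponds to the strong parallelepiped structures of~\cite{HK2}. An embedding of $k$-step nilspaces has the closing property required there: if all vertices but one of a $(k+1)$-cube lie in the image, then so does the last, by uniqueness of completion.

For an abelian group $A$, the cubes of $\CD_d(A)$ are the maps whose alternating sum vanishes on every face of dimension $d+1$. Equivalently, they are the sums of elements $a\type\alpha$ with $\alpha$ of codimension at most $d$.

A $k$-step nilspace $X$ has a canonical $(k-1)$-step factor $\pi\colon X\to X'$. The fibers of $\pi$ are the orbits of a free action of an abelian group $A_k$, written additively. Every cube of $X'$ lifts to $X$, and for every cube $c$ of $X$,
\begin{equation}\label{eq:fiber}
c+f\text{ is a cube}\iff f\text{ is a cube of }\CD_k(A_k).
\end{equation}
It follows that a corner of $X$ can be completed above any completion of its projection. It also follows that a map lying above a cube of $X'$ is a cube as soon as its $(k+1)$-dimensional faces are.

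Iterating, we get the \emph{fiber groups} $A_k,\dots,A_1$, called structure groups in~\cite{C}. The $1$-step factor, a copy of $A_1$, is the \emph{base}. Points $x,y$ have the same image in the base if and only if $(x,x,x,y)$ is a cube.

\subsection{Nilstructures and translations}

A \emph{filtered group of degree $k$} is a group with subgroups $G=G_0=G_1\supset\dots\supset G_{k+1}=\{1\}$ such that $[G_i,G_j]\subset G_{i+j}$. Its cubes form the subgroup of $G\type n$ generated by the $g\type\alpha$, with $g\in G_i$ and $\alpha$ of codimension $i$. Each element of $G\type n$ is uniquely a product, in lexicographic order,
\begin{equation}\label{eq:product}
\prod_\epsilon h_\epsilon\type{\{\eta\colon\eta\geq\epsilon\}},
\end{equation}
and it is a cube if and only if $h_\epsilon\in G_{|\epsilon|}$ for all $\epsilon$. We always give a subgroup $H$ the filtration $H\cap G_i$. By~\eqref{eq:product}, a cube of $G$ with values in $H$ is a cube of $H$.

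For any subgroup $\Gamma$, the set $G/\Gamma$ with the projected cubes is a $k$-step nilspace, called a \emph{nilstructure} of degree $k$. Its factor is $G/G_k\Gamma$ and its last fiber group is $G_k/(\Gamma\cap G_k)$. In this paper a \emph{nilmanifold} is a nilstructure in which the $G_i$ are closed connected subgroups of a connected, simply connected Lie group $G$, and each $\Gamma\cap G_i$ is a lattice in $G_i$.

A bijection $h$ of a nilspace $X$ is a \emph{translation of height $i\geq1$} if $h\type\alpha$ maps cubes to cubes for every face $\alpha$ of codimension $i$. These maps form a group $\Theta_i(X)$, and these groups filter $\Theta(X)=\Theta_1(X)$. For $k=2$, this is the structure group of~\cite{HK2}. If $X$ is $k$-step, the filtration has degree $k$ and $\Theta_k(X)=A_k$. Each element of $\Theta_i(X)$ induces an element of $\Theta_i(X')$. On $G/\Gamma$, the group $G_i$ acts by translations of height $i$.

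\begin{lemma}\label{lem:family}
Let $Y,V$ be nilspaces and let $g_y$, $y\in Y$, be bijections of $V$, one of which is the identity. If $(y,v)\mapsto g_y(v)$ is a morphism $Y\times V\to V$, then $y\mapsto g_y$ is a morphism $Y\to\Theta(V)$.
\end{lemma}

\begin{proof}
Call a family of bijections $(g_\epsilon)_{\epsilon\in\{0,1\}^n}$ \emph{admissible} if $(\epsilon,\eta)\mapsto g_\epsilon c(\epsilon,\eta)$ is a cube for every cube $c$ of $V$ of dimension $n+m$, $m\geq0$. Images of cubes of $Y$ and cubes of $\Theta(V)$ are admissible. So are products of admissible families and their restrictions to faces. A family on $\{0,1\}^i$ that equals $h$ at the last vertex and is trivial elsewhere is admissible exactly when $h\in\Theta_i(V)$. The case $i=1$ shows that every $g_y$ is a translation.

Write the image of a cube of $Y$ in the form~\eqref{eq:product}, and assume that $h_\eta\in\Theta_{|\eta|}(V)$ for all $\eta$ preceding $\epsilon$. Remove these factors and restrict to the face $\{\eta\leq\epsilon\}$. What remains is admissible, equals $h_\epsilon$ at $\epsilon$, and is trivial elsewhere. Thus $h_\epsilon\in\Theta_{|\epsilon|}(V)$, and we conclude by induction.
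\end{proof}

\subsection{Polynomials}\label{sec:poly}

A \emph{graded group} is a finite direct sum $L=\bigoplus_{i\geq1}L_i$ of abelian groups, viewed as the nilspace $\prod_i\CD_i(L_i)$. Elements of $L_i$ have \emph{weight} $i$, and the notation $L_{\geq i}$, $x_{<i}$ has the obvious meaning. Put $\Delta_hP(x)=P(x+h)-P(x)$. A map $P\colon L\to A$ is a \emph{polynomial of degree at most $d$} if $\Delta_{h_1}\cdots\Delta_{h_s}P=0$ whenever the weights of $h_1,\dots,h_s$ add up to more than $d$. For $d\geq0$ this means that $P$ maps cubes to cubes of $\CD_d(A)$, and for $d<0$ it means that $P=0$. Degrees on graded groups are always weighted in this way.

Assume that $L$ is free, with basis elements $e_a$ of weight $w_a$. For a finitely supported multi-index $n$, put $w(n)=\sum n_aw_a$. The polynomials of degree at most $d$ are given by Newton's formula
\begin{equation}\label{eq:newton}
P(x)=\sum_{w(n)\leq d}\ \prod_a\binom{x_a}{n_a}\,u_n,\qquad u_n=\Delta^nP(0).
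\end{equation}
The $u_n\in A$ are arbitrary, and for each $x$ the sum is finite. In particular, a polynomial on a free graded group lifts through any surjection of abelian groups, with the same degree.

If $L$ is only torsion free and $A$ is a rational vector space, then a polynomial $L\to A$ extends uniquely to a polynomial of the same degree on $L\otimes\Q$. This follows by applying~\eqref{eq:newton} to the finitely generated graded subgroups.

A map $g\colon L\to L$ is a translation of height $j$ if and only if
\begin{equation}\label{eq:trans}
v\mapsto g(v)_i-v_i\text{ has degree at most }i-j,\text{ for every }i.
\end{equation}
Indeed, a map supported on a face of codimension $j$ is a cube of $\CD_i(L_i)$ exactly when its restriction to this face is a cube of $\CD_{i-j}(L_i)$, or is zero if $i<j$. (Compare \cite[Theorem~3.15]{CGS1}.)

We call a morphism $b\colon L\to L$ \emph{triangular} if $b(v)_i-v_i$ depends only on $v_{<i}$. It need not be a translation. Solving for one component at a time, we see that $b$ is bijective and that $b\inv$ is a triangular morphism. In the same way, if $(x,v)\mapsto b_x(v)$ is a morphism and each $b_x$ is triangular, then $(x,v)\mapsto b_x\inv(v)$ is a morphism.

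\begin{lemma}\label{lem:diff}
Let $X$ be a $k$-step nilspace, $s\colon L\to X$ a morphism and $1\leq j\leq k$. If $h\in\Theta_j(X)$ and $t\in\Theta_j(L)$ satisfy $\pi hs=\pi st$, then $Q=hs-st\colon L\to A_k$ has degree at most $k-j$.
\end{lemma}

\begin{proof}
Let $c$ be a cube of $L$ of dimension $k+1-j$. View it as a $(k+1)$-cube that does not depend on the last $j$ coordinates, and let $\alpha$ be the face where these equal $1$. The cubes $h\type\alpha s(c)$ and $s(t\type\alpha c)$ differ by $Q(c)$ on $\alpha$ and agree elsewhere. By~\eqref{eq:fiber}, the alternating sum of $Q(c)$ vanishes.
\end{proof}

\subsection{Examples}

\begin{example}[Quotients]\label{ex:quotient}
Let $L=L_1\oplus\dots\oplus L_k$, with each $L_i$ of the form $\Z^a\times\R^b$. Let $\Lambda$ be a group of continuous translations of $L$ such that for all $\lambda\in\Lambda$, $x\in L$ and $i$,
\begin{equation}\label{eq:ft}
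\text{if }\lambda x-x\in L_{\geq i},\text{ then }\lambda x=\lambda'x\text{ for some }\lambda'\in\Lambda\cap\Theta_i(L).
\end{equation}
By \cite[Section~5]{CGS1}, the orbit space $L/\Lambda$ with the projected cubes is a $k$-step nilspace. Its fiber group $A_i$ is the quotient of $L_i$ by the constants $(\lambda x-x)_i$, $\lambda\in\Lambda\cap\Theta_i(L)$. We use this only to build counterexamples.
\end{example}

\begin{example}[The nilmanifold of polynomial lattices]\label{ex:universal}
For $\br=(r_1,\dots,r_k)$, let $V=\bigoplus\R^{r_i}$ and $K=\bigoplus\Z^{r_i}$. Let $G$ be the group of continuous translations of $V$ and let $\Gamma=\{g\in G\colon gK=K\}$. The Newton coefficients of the polynomials~\eqref{eq:trans} are global coordinates on each $G_j$, and $\Gamma$ is the set of points with integer coordinates. Taking the terms of degree $i-j$ identifies $G_j/G_{j+1}$ with a vector space, in which the image of $\Gamma\cap G_j$ is a lattice. Thus $N(\br)=G/\Gamma$ is a nilmanifold of degree $k$, whose points are the sets $gK$. Its dimension is
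\[
D(\br)=\sum_{i=1}^k r_i\,\mu_{i-1},
\]
where $\mu_d$ is the number of monomials on $V$ of weighted degree at most $d$. For example, $N(1,1)$ is the Heisenberg nilmanifold.
\end{example}

\section{Description of parallelepiped structures}

In this section $X$ is a $k$-step nilspace. We cover it by a graded group and parametrize the fibers of the cover.

\subsection{Lifting}
For groups of finite rank, the next lemma is due to Szegedy \cite[Theorem~5]{Sz}. We need it in arbitrary rank.

\begin{lemma}\label{lem:lift}
If $L$ is a free graded group, then every morphism $\phi\colon L\to X'$ lifts to a morphism $L\to X$.
\end{lemma}

\begin{proof}
Let $L^+$ be the set of combinations $n=\sum n_ae_a$ with all $n_a\geq0$. For $n\in L^+$ we define a cube $c_n$ of $L$, of dimension $w(n)$. Split the coordinates of $\epsilon$ into blocks, with $n_a$ blocks of size $w_a$ labelled $e_a$. Then $c_n(\epsilon)$ is the sum of the labels of the blocks in which all coordinates equal $1$. Call a lift $s$ of $\phi$ on an orthant $t+L^+$ \emph{good} if $s(t+c_n)$ is a cube for all $n\in L^+$.

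\emph{Step 1.} Good lifts exist on every orthant. We define $s(t+n)$ by induction on $w(n)$. The cube $c_n$ takes the value $n$ only at its last vertex, and each face $\{\epsilon_j=0\}$ is some $c_{n-e_a}$ composed with a projection. Thus the values of $s(t+c_n)$ already defined form a corner, which we complete above $\phi(t+c_n)$.

\emph{Step 2.} A good lift remains good on a smaller orthant, because $m+c_n$ is a face of $c_{m+n}$. Let $P$ be the difference of two good lifts on $t+L^+$. Up to sign, its alternating sum over $t+c_n$ is $\Delta^nP(t)$, and by~\eqref{eq:fiber} this vanishes if $w(n)>k$. By Newton's formula, $P$ is the restriction of a unique polynomial $L\to A_k$ of degree at most $k$. Conversely, adding such a polynomial to a good lift gives a good lift.

Therefore a good lift has a unique good extension to any larger orthant. The orthants form a directed family covering $L$, and so there is a lift $s\colon L\to X$ that is good on all of them.

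\emph{Step 3.} A cube $c$ of $L$ is a sum of terms $\pm e_a\type\alpha$, with $\alpha$ of codimension at most $w_a$. We can remove the minus signs at the cost of a constant, since $e_a-e_a\type\alpha$ is the sum of the $e_a\type\beta$ over the other faces $\beta$ parallel to $\alpha$. Hence $c=(t+c_n)\circ\psi$ for some $t$, $n$, and some map $\psi$ whose coordinates have the form $\epsilon_j$, $1-\epsilon_j$ or $1$. Thus $s\circ c$ is a cube.
\end{proof}

An abelian group is \emph{algebraically compact} if any system of linear equations over it, with integer coefficients, is solvable whenever its finite subsystems are \cite[\S38]{F}. A nilspace is \emph{compact} if it has a compact metrizable topology for which the sets of cubes are closed. Its factors and fiber groups are then compact.

\begin{definition}
A \emph{resolution} of $X$ is a family of exact sequences
\[
0\longrightarrow K_i\longrightarrow L_i\overset{q_i}{\longrightarrow}A_i\longrightarrow0,\qquad1\leq i\leq k,
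\]
of one of the following types:
\begin{enumerate}
\item[(a)] The $L_i$ are free.
\item[(b)] The $L_i$ are torsion free, and the $A_i$ and $K_i$ are algebraically compact.
\item[(c)] $X$ is compact, each $L_i$ has the form $\Z^a\times\R^b$, and $K_i$ is a lattice in $L_i$. For this type, all maps are understood to be continuous.
\end{enumerate}
We write $L=\bigoplus L_i$ and $K=\bigoplus K_i$.
\end{definition}

Every nilspace has a resolution of type (a), and this is all that Theorem~\ref{th:embed} requires.

\begin{lemma}\label{lem:types}
Fix a resolution. Let $M$ be a graded group with weights less than $k$, which is respectively free, torsion free, or a finite product of copies of $\Z$ and $\R$. Then every morphism $\phi\colon M\to X'$ lifts to $X$, and every polynomial $P\colon M\to A_k$ lifts to a polynomial $M\to L_k$ of the same degree.
\end{lemma}

\begin{proof}
Type (a) is covered by Lemma~\ref{lem:lift} and~\eqref{eq:newton}.

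For type (b), choose any map $s_0\colon M\to X$ above $\phi$. By~\eqref{eq:fiber}, the condition that $s_0+f$ be a morphism is a system of linear equations in the unknowns $f(x)\in A_k$, one for each $(k+1)$-cube of $M$. A finite subsystem involves a finitely generated graded subgroup of $M$. This subgroup is free, so the subsystem is solvable, and hence so is the system. In the same way, an arbitrary lift of $P$ can be corrected by a function with values in $K_k$.

For type (c), we use \cite[Theorem~4.1]{CGS1}: an extension of degree $k$ of such a group $M$ by an abelian Lie group has a section that is a continuous morphism. Applied to $M\times_{X'}X$, this gives the lift of $\phi$. To lift $P$, expand it in the integer variables, which reduces us to the case where $M$ is a real vector space. Then $P$ has a continuous lift, since $q_k$ is a covering. The differences that should vanish are continuous in the point and the increments, take values in $K_k$, and are zero when the increments are zero. Thus they vanish.
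\end{proof}

\subsection{A cover and its fibers}

\begin{proposition}\label{prop:cover}
For every resolution of $X$ there are morphisms $\sigma\colon L\to X$ and $a\colon L\times K\to L$ such that:
\begin{enumerate}
\item\label{it:cubes} Every cube of $X$ is the image under $\sigma$ of a cube of $L$.
\item\label{it:fibers} For $x\in L$ we have $a(x,0)=x$ and $a(x,K)=\sigma\inv(\sigma(x))$.
\item\label{it:tri} For each $i$, $a(x,u)_i-x_i-u_i$ depends only on $x_{<i}$ and $u_{<i}$.
\item\label{it:trans} For $h\in\Theta_j(X)$ there is $\tilde h\in\Theta_j(L)$ with $\sigma\tilde h=h\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\sigma',a'$ be the maps for $X'$, and write $x=(x',x_k)$ with $x'\in L_{<k}$. Lift $\sigma'$ to a morphism $s\colon L_{<k}\to X$ and put
\[
\sigma(x)=s(x')+q_k(x_k).
\]
By~\eqref{eq:fiber} this is a morphism. A cube of $X$ has the form $s(c)+f$, where $c$ is a cube of $L_{<k}$ and $f$ is a cube of $\CD_k(A_k)$. Since $f$ lifts to $\CD_k(L_k)$, we get~(\ref{it:cubes}).

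The morphisms $s(x')$ and $s(a'(x',u'))$ on $L_{<k}\times K_{<k}$ have the same projection to $X'$. Their difference is thus a polynomial of degree at most $k$. By Lemma~\ref{lem:types},
\[
s(x')-s(a'(x',u'))=q_k(P(x',u'))
\]
for some $P$ of degree at most $k$ with values in $L_k$. Subtracting $P(x',0)$, which lies in $K_k$, we can assume that $P(x',0)=0$. Define
\[
a(x,u)=\bigl(a'(x',u'),\ x_k+u_k+P(x',u')\bigr).
\]
We have $\sigma(y)=\sigma(x)$ if and only if, for some $u'$, both $y'=a'(x',u')$ and $y_k-x_k-P(x',u')\in K_k$. This gives~(\ref{it:fibers}), and~(\ref{it:tri}) is clear.

Finally, let $h\in\Theta_j(X)$ with $j\leq k$, and let $t\in\Theta_j(L_{<k})$ lift the translation that it induces on $X'$. By Lemmas~\ref{lem:diff} and~\ref{lem:types}, $hs-st=q_kQ$ with $Q$ of degree at most $k-j$. The map $\tilde h(x)=(tx',x_k+Q(x'))$ has height $j$ by~\eqref{eq:trans}. It lifts $h$ because $h$ commutes with $A_k$.
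\end{proof}

\section{Embeddings}

\begin{definition}
An embedding $\iota\colon X\to G/\Gamma$ \emph{extends translations} if for every $j$ and every $h\in\Theta_j(X)$ there is $g\in G_j$ with $\iota(h\xi)=g\,\iota(\xi)$ for all $\xi\in X$. For continuous embeddings of compact nilspaces, only continuous $h$ are considered.
\end{definition}

\subsection{Arbitrary structures}

\begin{theorem}\label{th:embed}
Every $k$-step nilspace $X$ has an embedding that extends translations into a nilstructure of degree $k$. This nilstructure can be chosen to depend only on the fiber groups of $X$.
\end{theorem}

\begin{proof}
Take a resolution of type (a), with $\sigma$ and $a$ as in Proposition~\ref{prop:cover}. Put
\[
V=L\otimes\Q,\qquad G=\Theta(V),\qquad\Gamma=\{g\in G\colon gK=K\}.
\]
These depend only on the resolutions of the groups $A_i$. We identify $G/\Gamma$ with the family of subsets $gK$ of $V$.

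\emph{Step 1.} Let $W=K\otimes\Q$ and choose a graded complement $U$ of $W$ in $V$. The map $a$ extends to a morphism $V\times W\to V$. By uniqueness of the extension, it still satisfies $a(x,0)=x$ and property~(\ref{it:tri}). For $x\in V$, define $b_x\colon V\to V$ by
\[
b_x(y+w)=y+a(x,w),\qquad y\in U,\ w\in W.
\]
Each $b_x$ is triangular and $(x,v)\mapsto b_x(v)$ is a morphism. By Lemma~\ref{lem:family},
\[
x\mapsto g_x:=b_0\inv b_x
\]
is a morphism from $V$ to $G$.

\emph{Step 2.} For $\xi\in X$, consider the subset
\[
\iota(\xi)=b_0\inv\bigl(\sigma\inv(\xi)\bigr)
\]
of $V$. For $x\in L$ we have $b_xK=\sigma\inv(\sigma(x))$, and so
\begin{equation}\label{eq:iota}
\iota(\sigma(x))=g_xK.
\end{equation}
Thus $\iota$ maps $X$ into $G/\Gamma$. It is injective because distinct points have disjoint nonempty preimages. It is a morphism by~\eqref{eq:iota}, since cubes of $X$ lift to $L$.

\emph{Step 3.} Let $c\in X\type n$ and assume that $\iota\circ c$ is a cube. Then $\iota(c_\epsilon)=h_\epsilon K$ for some cube $(h_\epsilon)$ of $G$. The points $x_\epsilon=b_0(h_\epsilon(0))$ form a cube of $V$, and $x_\epsilon\in\sigma\inv(c_\epsilon)\subset L$. So they form a cube of $L$, and its image $c$ is a cube of $X$.

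Finally, let $h\in\Theta_j(X)$. By~\eqref{eq:trans}, its lift $\tilde h$ extends to an element of $G_j$. As $b_0$ is an automorphism of the nilspace $V$, we have $b_0\inv\tilde hb_0\in G_j$. This element maps $\iota(\xi)$ to $\iota(h\xi)$.
\end{proof}

The next statement is Theorem~3 of~\cite{HK2} in all dimensions, with the notion of embedding used there.

\begin{corollary}\label{cor:base}
Every $k$-step nilspace $X$ has an embedding into a nilstructure $H/\Gamma$ of degree $k$ that extends translations and induces a bijection of the bases. If $X$ is finite, then $H$ can be taken finite.
\end{corollary}

\begin{proof}
In the preceding proof, let $H$ be generated by the $g\in G$ with $g\Gamma\in\iota(X)$. Since $\iota(\sigma(0))=\Gamma$, this group contains $\Gamma$ and every element preserving $\iota(X)$. Cubes of $G$ with values in $H$ are cubes of $H$, so $\iota$ is an embedding in $H/\Gamma$ that extends translations.

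The induced map of bases is injective, by the criterion involving $(x,x,x,y)$. Its image in the abelian group $H/H_2\Gamma$ contains the identity and is closed under completing parallelograms, so it is a subgroup. It also generates, and so the map is onto.

If $X$ is finite, take $L$ finitely generated. Then $W=V$, and $G$ consists of the rational points of a group as in Example~\ref{ex:universal}, with lattice $\Gamma$. The nilpotent group $H$ is finitely generated and each of its elements has a power in $\Gamma$, so $\Gamma$ has finite index in $H$. We divide by the largest normal subgroup of $H$ contained in $\Gamma$.
\end{proof}

\subsection{Compact structures}

We say that a compact $k$-step nilspace has \emph{ranks at most $\br$} if each $A_i$ is isomorphic to a closed subgroup of $(\R/\Z)^{r_i}$. For finite $A_i$, this means that $A_i$ is generated by $r_i$ elements.

\begin{theorem}\label{th:compact}
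Let $\br=(r_1,\dots,r_k)$.
\begin{enumerate}
\item Every compact $k$-step nilspace of ranks at most $\br$ has a continuous embedding in $N(\br)$ that extends translations.
\item Some finite $k$-step nilspace of ranks at most $\br$ has no embedding that extends translations into a nilmanifold of dimension less than $D(\br)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V,K,G,\Gamma$ be as in Example~\ref{ex:universal}, and let $L_i$ be the preimage of $A_i$ in $\R^{r_i}$. This is a resolution of type (c). Continuous real valued polynomials on $L$ or $L\times K$ are ordinary polynomials, and so they extend to $V$ or $V\times V$. The proof of Theorem~\ref{th:embed} now applies with $W=V$ and $U=0$, and all the translations that it produces are continuous. By~\eqref{eq:iota}, $\iota\circ\sigma$ is continuous. By its construction, $\sigma$ maps a compact subset of $L$ onto $X$. Hence $\iota$ is continuous.

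For the second part, let $p>k$ be prime and let $X$ be the graded group $\bigoplus(\Z/p\Z)^{r_i}$. By~\eqref{eq:newton}, for $d\leq k$ the monomials of degree at most $d$ form a basis of the polynomials $X\to\Z/p\Z$ of degree at most $d$. So $|\Theta(X)|=p^{D(\br)}$ by~\eqref{eq:trans}. This group acts faithfully on the polynomials of degree at most $k$, and for $h\in\Theta(X)$ the operator $h-1$ lowers degrees. Thus $h^p-1=(h-1)^p=0$.

Assume that $X$ is embedded in a nilmanifold $G'/\Gamma'$ of dimension $D$, and that translations extend. Let $H$ be the group of elements of $G'$ that preserve $X$ and induce a translation on it. It has a finite orbit with discrete stabilizers, and so it is discrete. Therefore it has a subnormal series with at most $D$ factors, all cyclic \cite[Chapter~II]{R}. Its quotient $\Theta(X)$ has exponent dividing $p$, and hence order at most $p^D$. Thus $D\geq D(\br)$.
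\end{proof}

\subsection{Translations and their relations}

For $k=2$, the group $\Theta(X)$ acts on the nilstructure built in~\cite{HK2}. Theorem~\ref{th:embed} only presents $\Theta(X)$ as a quotient of a subgroup of $G$. This cannot be improved.

\begin{example}\label{ex:action}
Let $L=\Z^5$, with coordinates $(x,w,y,c,z)$ of weights $1,1,2,2,3$. Let $\Lambda$ be generated by the additions of $2$ to one of $w,y,c,z$, and by
\[
(x,w,y,c,z)\mapsto(x+2,w,y,c+w,z+y).
\]
An element of $\Lambda$ that fixes the coordinate $x$ is the addition of a constant, so~\eqref{eq:ft} holds. Thus $X=L/\Lambda$ is a $3$-step nilspace with $32$ points. Write $\sigma$ for the projection. The map
\[
(x,w,y,c,z)\mapsto(x,w,y+w,c,z+c)
\]
normalizes $\Lambda$ and induces a translation $h$ of $X$ of order $2$. We claim that \emph{if $X$ is embedded in a nilstructure $Y$ of degree $3$, then no translation of $Y$ of order $2$ extends $h$.}

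Assume that $g$ is such a translation. Let $v_0=(0,1,0,0,0)$, and let $t\in\Theta_2(L)$ add $1$ to $y$. Choose $f\in\Theta(Y)$ with $f\sigma(0)=\sigma(v_0)$, and put $u=gfg\inv f\inv\in\Theta_2(Y)$. Then $u\sigma(v_0)=\sigma(tv_0)$. Moreover $gug\inv=u\inv$, and so $u^2\in\Theta_3(Y)=A_3(Y)$.

For $v\in L$, view $(v_0,v)$ as a $3$-cube depending only on $\epsilon_1$. On the face $\{\epsilon_2=\epsilon_3=1\}$, apply either $t$ before projecting or $u$ after projecting. The two resulting cubes of $Y$ share seven vertices. Hence $u\sigma(v)$ and $\sigma(tv)$ have the same image in the $2$-step factor $Y'$. By Lemma~\ref{lem:diff}, $u\sigma-\sigma t$ has degree at most $1$. Writing $[x,y,z]=\sigma(x,0,y,0,z)$, we get
\[
u[x,y,z]=[x,y+1,z]+\ell_0+x\ell_1,\qquad\text{with }\ell_0,\ell_1\in A_3(Y).
\]
Since $u^2$ adds a constant, $2\ell_1=0$. Applying $u$ to $[2,0,0]=[0,0,0]$ now gives $[2,1,0]=[0,1,0]$. This is false, because $[0,1,0]=[2,1,1]$.
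\end{example}

\section{Conditions for transitivity}

By \cite[Corollary~2]{HK2}, a $2$-step nilspace with $A_2$ divisible is a nilstructure, whatever its base. The literal generalization fails.

\begin{example}\label{ex:base}
Let $L=\Z^3\oplus\R$, with coordinates $x,y,w$ of weight $1$ and $z$ of weight $3$. Let $\Lambda$ be generated by $x\mapsto x+2$, $w\mapsto w+2$, $z\mapsto z+1$, and $(y,z)\mapsto(y+2,z+wx/2)$. These maps commute when $z$ is taken modulo $1$, which gives~\eqref{eq:ft}. The fiber groups of $X=L/\Lambda$ are $(\Z/2\Z)^3$, $0$ and $\R/\Z$.

If $X$ were a nilstructure, some translation $h$ would add $(0,0,1)$ on the base. Let $s(x,y,w)$ be the class of $(x,y,w,0)$. By Lemma~\ref{lem:diff}, $Q(x,y)=hs(x,y,0)-s(x,y,1)$ has degree at most $2$. The relations defining $X$ give
\[
Q(x+2,y)=Q(x,y),\qquad Q(x,y+2)=Q(x,y)+x/2.
\]
The mixed second difference of $Q$ is a constant $\theta\in\R/\Z$. The first relation gives $2\theta=0$ and the second gives $2\theta=1/2$, a contradiction.
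\end{example}

The correct statement includes the base. It is an algebraic counterpart of the theorem of~\cite{ACS} on compact nilspaces whose fiber groups are tori.

\begin{theorem}\label{th:divisible}
A $k$-step nilspace whose groups $A_1,\dots,A_k$ are divisible is isomorphic to a nilstructure of degree $k$.
\end{theorem}

\begin{proof}
Since $A_i$ is divisible, it is algebraically compact and the sequence
\[
0\longrightarrow\Hom(\Q/\Z,A_i)\longrightarrow\Hom(\Q,A_i)\longrightarrow A_i\longrightarrow0
\]
is exact. The group $K_i=\Hom(\Q/\Z,A_i)$ is algebraically compact and has no nonzero divisible subgroup \cite[Theorem~46.1]{F}. So we have a resolution of type (b), in which $L=V$ is a rational vector space. Take $\sigma,a$ from Proposition~\ref{prop:cover}, and define $W$, $U$ and $b_x$ as in the proof of Theorem~\ref{th:embed}.

\emph{Step 1.} Consider the morphism
\[
m(x,w,u)=b_x\inv\bigl(a(a(x,w),u)\bigr)
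\]
from $V\times W\times W$ to $V$. Fix $w,u\in K$. The point $a(a(x,w),u)$ lies in the fiber $b_xK$, so $x\mapsto m(x,w,u)$ is a polynomial from $V$ to $K$. It is constant: otherwise its nonzero differences of highest order would give a nonzero homomorphism $V\to K$. By uniqueness of polynomial extension from $K\times K$ to $W\times W$, the map $m$ does not depend on $x$ and takes its values in $W$. Thus
\begin{equation}\label{eq:assoc}
a(a(x,w),u)=a(x,m(w,u))\qquad\text{for }x\in V,\ w,u\in W.
\end{equation}

\emph{Step 2.} For each $x\in V$, the map $y+w\mapsto a(x+y,w)$ is a triangular morphism of $V=U\oplus W$. So we can define a bijection $\tau_x$ of $V$ by
\[
\tau_x(a(y,w))=a(x+y,w),\qquad y\in U,\ w\in W.
\]
We have $\tau_x(0)=x$, and by Lemma~\ref{lem:family} the map $x\mapsto\tau_x$ is a morphism from $V$ to $\Theta(V)$. For $v=a(y,w)$ and $u\in K$, two applications of~\eqref{eq:assoc} give
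\[
\tau_x(a(v,u))=a(x+y,m(w,u))=a(\tau_x(v),u).
\]
Hence $\tau_x$ belongs to the subgroup $H$ of $\Theta(V)$ that permutes the fibers of $\sigma$.

\emph{Step 3.} Let $\Gamma\subset H$ be the stabilizer of the fiber of $0$. The map $h\Gamma\mapsto\sigma(h(0))$ is a bijective morphism $H/\Gamma\to X$. Every cube of $X$ has the form $(\sigma(x_\epsilon))$ for a cube $(x_\epsilon)$ of $V$, and so it is the image of the cube $(\tau_{x_\epsilon})$ of $H$. Thus this map is an isomorphism.
\end{proof}

\section{Smaller nilmanifolds?}\label{sec:smaller}

The lower bound in Theorem~\ref{th:compact} uses the translations. We now drop the requirement that they extend.

\begin{notation}
For $r\geq1$, let $d_k(r)$ be the least $D$ such that every finite $k$-step nilspace of ranks at most $(r,\dots,r)$ embeds in some nilmanifold of degree $k$ and dimension at most $D$.
\end{notation}

\begin{theorem}\label{th:dim}
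For $k\geq3$,
\[
c_k\,r^{\max(2,\lfloor(k+1)/4\rfloor)}\leq d_k(r)\leq C_k\,r^{\lfloor(k+1)/2\rfloor}.
\]
In particular, $d_3(r)$ and $d_4(r)$ have order $r^2$. The upper bound also holds for continuous embeddings of compact nilspaces.
\end{theorem}

We start with a remark on a nilmanifold $G/\Gamma$ whose filtration has Lie algebras $\fg_i$. The elements $\xi\type\alpha$, with $\xi\in\fg_i$ and $\alpha$ of codimension $i$, span a Lie algebra whose exponential is the group of cubes. Thus $\log$ is an isomorphism from the nilspace $G$ to the additive filtered group $\fg$. The morphisms from a graded group $\Z^d$ to $G$, and the continuous morphisms from a graded group $\R^d$ to $G$, are therefore the maps
\begin{equation}\label{eq:log}
f(x)=\exp\Bigl(\sum_nx^n\xi_n\Bigr),\qquad\xi_n\in\fg_{w(n)}.
\end{equation}

\subsection{The upper bound}
Let $m=\lfloor(k+1)/2\rfloor$, and consider the embedding of Theorem~\ref{th:compact}. Write $f(x)=g_{b_0(x)}$ in the form~\eqref{eq:log}. We have $f(0)=1$, and $f(K)\subset\Gamma$ by~\eqref{eq:iota}. So $\xi_0=0$ and the $\xi_n$ are rational with respect to $\Gamma$.

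Let $\fh$ be the rational Lie algebra generated by $\fg_{m+1}$ and the $\xi_n$. The group $H=\exp\fh$ contains all the $g_x$, and so $X$ embeds in the nilmanifold $H/(H\cap\Gamma)$. By~\eqref{eq:trans}, $\dim\fg_{m+1}\leq C_kr^{k-m}\leq C_kr^m$. The quotient $\fh/\fg_{m+1}$ is spanned by the iterated brackets of the $\xi_n$ of total weight at most $m$, and there are at most $C_kr^m$ of these. This proves the upper bound.

\subsection{Differentiating an embedding}
Fix a prime $p>k$. Let $X=L/\Lambda$ be as in Example~\ref{ex:quotient}, with $L=\Z^d$. Assume that $X$ is embedded in a nilmanifold $G/\Gamma$ of degree $k$ and dimension $D$. After a translation, the class of $0$ is the coset $\Gamma$.

The map $L\to G/\Gamma$ lifts to a morphism $f\colon L\to G$. Indeed, by induction its projection lifts to $G/G_k$, and by Lemma~\ref{lem:lift} this lifts to $G$. The remaining error is a polynomial with values in $G_k/(\Gamma\cap G_k)$, which lifts to $G_k$. Multiplying on the right by $f(0)\inv\in\Gamma$, we have $f(0)=1$. We extend $f$ to $\R^d$ by~\eqref{eq:log}, and put $\omega=f\inv df$. For vector fields $\xi,\eta$, the Maurer--Cartan equation reads
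\begin{equation}\label{eq:MC}
[\omega(\xi),\omega(\eta)]=\omega([\xi,\eta])-\xi\,\omega(\eta)+\eta\,\omega(\xi).
\end{equation}

Let $\gamma$ be the set of $v\in\fg$ such that $\exp(nv)\in\Gamma$ for some $n$ prime to $p$. Since $p>k$, the Lazard correspondence~\cite{L} shows that $\gamma$ is a Lie algebra over the local ring $\Z_{(p)}$, free of rank $D$. Choose a basis $v_1,\dots,v_D$ of $\gamma$ and weights $w_1,\dots,w_D$ such that $\fg_i$ is spanned by the $v_a$ with $w_a\geq i$.

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item Let $\xi$ be a vector field whose flow $\lambda^t(x)$ is polynomial in $(t,x)$, with $\lambda^1\in\Lambda$. Then $\omega(\xi)$ is a polynomial with coefficients in $\gamma$, and its $v_a$-coordinate has degree less than $w_a$.
\item Let $e\in L_k$. Then $\omega(\partial_e)$ is constant. If the orbit of $0$ contains $pe$ but not $e$, then $\omega(p\partial_e)\in\gamma\setminus p\gamma$.
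\end{enumerate}
\end{lemma}

\begin{proof}
Give $t$ weight $1$. The map $(t,x)\mapsto f(x)\inv f(\lambda^tx)$ is a morphism from $\Z\oplus L$ to $G$ with values in $\Gamma$. The $v_a$-coordinate of its logarithm has degree at most $w_a<p$ and values in $\Z_{(p)}$, so its coefficients lie in $\Z_{(p)}$. The coefficient of $t$ in this logarithm is $\omega(\xi)$. This proves the first part.

By~\eqref{eq:log}, $f(x+te)=f(x)\exp(tv)$ for some $v\in\fg_k$, so $\omega(\partial_e)=v$. Under the hypothesis on $e$, we have $\exp(pv)\in\Gamma$ and $\exp(v)\notin\Gamma$. Hence $pv\in\gamma$ and $v\notin\gamma$.
\end{proof}

\subsection{The lower bounds}
Since $d_k(r)\geq1$, we can assume that $r$ is large.

\begin{proof}[Proof that $d_k(r)\geq c_kr^2$]
Take variables $x_1,\dots,x_r$ of weight $1$ and $z_1,\dots,z_r$ of weight $k$. Choose homogeneous polynomials $P_{li}(x)$ of degree $k-1$ with coefficients in $k!\,\Z$. Let $\Lambda$ be generated by the time one maps of the fields
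\[
\xi_i=p\,\partial_{x_i}+\sum_lP_{li}(x)\,\partial_{z_l}\qquad\text{and}\qquad p\,\partial_{z_l}.
\]
When $z$ is taken modulo $p$, the time one map of $\xi_i$ adds $p$ to $x_i$ and $P_{li}(x)$ to $z_l$, and these maps commute. So an element of $\Lambda$ fixing $x$ changes $z$ by multiples of $p$. This gives~\eqref{eq:ft}, and $X$ is finite with ranks at most $(r,\dots,r)$.

By Lemma~\ref{lem:integral}, the constants $\omega(p\partial_{z_l})$ are linearly independent in $\gamma/p\gamma$, and $\omega(\xi_i)=\sum_a\omega_{ai}(x)v_a$ with $\deg\omega_{ai}<w_a$. Equation~\eqref{eq:MC} gives
\[
[\omega(\xi_i),\omega(\xi_j)]\equiv\sum_l(\partial_{x_i}P_{lj}-\partial_{x_j}P_{li})\,\omega(p\partial_{z_l})\pmod{p\gamma}.
\]
Consider the forms $\alpha_l=\sum_iP_{li}\,dx_i$ and $\omega_a=\sum_i\omega_{ai}\,dx_i$ over $\Z/p\Z$. The congruence shows that each $d\alpha_l$ is a linear combination of the $\omega_b\wedge\omega_a$ with $w_b\leq w_a$ and $w_a+w_b\leq k$. Hence
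\[
d\alpha_l=\sum_{a\colon w_a<k}\theta_{la}\wedge\omega_a,
\]
where the $\theta_{la}$ are $1$-forms whose coefficients have degree less than $\lfloor k/2\rfloor$. The right hand sides are determined by at most
\[
C_kD\bigl(r^{k-1}+r^{1+\lfloor k/2\rfloor}\bigr)\leq2C_kDr^{k-1}
\]
elements of $\Z/p\Z$, where we have used that $k\geq3$.

On the other hand, the $P_{li}$ are arbitrary modulo $p$. Since $p>k$, a closed form $\alpha_l$ is exact. So $(d\alpha_1,\dots,d\alpha_r)$ ranges over a space of dimension
\[
r\Bigl(r\binom{r+k-2}{k-1}-\binom{r+k-1}{k}\Bigr)\geq c_kr^{k+1}.
\]
Some choice of the $P_{li}$ therefore requires $D\geq c_kr^2$.
\end{proof}

The last step of the next proof adapts Joseph's proof of Bernstein's inequality for the Weyl algebra (see \cite[Chapter~9]{Co}).

\begin{proof}[Proof that $d_k(r)\geq c_kr^{\lfloor(k+1)/4\rfloor}$]
Put $m=\lfloor(k-1)/2\rfloor$, $n=\lfloor(r-1)/2\rfloor$ and $N=p^{m+1}$.

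\emph{Step 1.} Take variables $x_1,\dots,x_n,y_1,\dots,y_n$ of weight $1$, a variable $z$ of weight $2$, and variables $u_0,\dots,u_m$, where $u_j$ has weight $k-2(m-j)$. Let $T=k!\sum_{j<m}u_j\partial_{u_{j+1}}$, and let $\Lambda$ be generated by the time one maps of
\[
\xi_i=N\partial_{x_i},\quad\eta_i=N\partial_{y_i}+px_i\partial_z,\quad\zeta=N\partial_z+T,\quad\beta_j=p\,\partial_{u_j}.
\]
These maps are translations of $L$, and $e^\zeta$ has height $2$. The only nonzero brackets among these fields are
\[
[\xi_i,\eta_i]=p\zeta-pT,\qquad[\zeta,\beta_j]=-k!\,\beta_{j+1}\quad(j<m).
\]

When the $u_j$ are taken modulo $p$, the map $e^{pT}$ is trivial. So each $\lambda\in\Lambda$ then acts as $\prod_i e^{s_i\xi_i}\prod_i e^{t_i\eta_i}\,e^{q\zeta}$, with integer exponents. Assume that $\lambda v-v\in L_{\geq l}$ with $l\geq2$. Then all $s_i,t_i$ vanish, and so does $q$ if $l\geq3$. Thus $e^{q\zeta}$ has height $l$, and $\lambda v-e^{q\zeta}v$ is an element of $pL_{\geq l}$ involving only the $u_j$. This gives~\eqref{eq:ft}. The nilspace $X$ is finite with ranks at most $(r,\dots,r)$, and the basis vector of $u_m$ is not in the orbit of $0$.

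\emph{Step 2.} Let $M=\gamma/N\gamma$. Let $E_i,F_i,Z$ be the operators $\ad\omega(\xi_i)$, $\ad\omega(\eta_i)$, $\ad\omega(\zeta)$ on $M$, evaluated at the origin, and let $B_j\in M$ be the value there of $\omega(\beta_j)$. At the origin, $T$ vanishes, the fields $\xi_i,\eta_i,\zeta$ are divisible by $N$, and the $\beta_j$ are divisible by $p$. By~\eqref{eq:MC} and Lemma~\ref{lem:integral},
\[
[E_i,F_i]=pZ,\qquad ZB_j\equiv-k!\,B_{j+1}\pmod{pM},
\]
and all other pairs of these operators commute. Moreover $B_m\notin pM$. So there is a linear form $\ell\colon M\to\Z/N\Z$ with $\ell(Z^mB_0)=1$.

\emph{Step 3.} For $I\subset\{1,\dots,n\}$, write $E_I=\prod_{i\in I}E_i$, and define $F_I$ in the same way. Let $|I|=|J|=m$. The iterated commutator of $E_I$ with the $F_j$, $j\in J$, equals $\delta_{IJ}\,p^mZ^m$. Expanding it,
\begin{equation}\label{eq:weyl}
\sum_{S\subset J}(-1)^{|S|}\,\ell\bigl(F_SE_IF_{J\setminus S}B_0\bigr)=p^m\delta_{IJ}.
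\end{equation}
Let $M_s$ be the group generated by the $F_SB_0$ with $|S|=s$, and let $M'_s$ be the group generated by the forms $\ell F_S$ with $|S|=s$. Each is a subgroup of a copy of $(\Z/N\Z)^D$, and so is generated by at most $\min(D,n^s)$ elements.

An operator $\sum_{|I|=m}c_IE_I$ with $0\leq c_I<p$ defines bilinear maps $M'_s\times M_{m-s}\to\Z/N\Z$ for $0\leq s\leq m$. By~\eqref{eq:weyl}, these maps determine the $c_I$. For each $s$ there are at most $N^{Dn^{\lfloor m/2\rfloor}}$ such maps. Therefore
\[
\binom nm\leq(m+1)^2\,D\,n^{\lfloor m/2\rfloor},
\]
and $D\geq c_kr^{\lceil m/2\rceil}=c_kr^{\lfloor(k+1)/4\rfloor}$.
\end{proof}

This completes the proof of Theorem~\ref{th:dim}. Whether or not the translations extend, the dimension needed is polynomial in the rank, with an exponent that grows linearly in $k$. When they are not required to extend, the exact exponent remains open for $k\geq5$.

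\end{document}
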